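\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\title{Inertial runaway in the quasigeostrophic model\\ with smooth or rough coasts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
At small Reynolds number, the homogeneous model of wind-driven ocean circulation follows the Sverdrup balance, corrected by coastal boundary layers. Computations have long indicated that this picture collapses for a single-gyre wind when the viscosity is reduced, a phenomenon known as inertial runaway. We give a proof. With free-slip coasts and a large enough Reynolds number, every solution of the evolution problem spins up to a basin-wide gyre whose transport is of the order of the inverse viscosity, and stays at that size. The first runaway states appear at a Reynolds number independent of $\beta$, and in an intermediate range there are at least three steady states, as found numerically by Ierley and Sheremet. With no-slip coasts, we show that no steady solution at high Reynolds number has a smooth Sverdrup interior and a bounded mean transport, whatever its boundary layers. The estimates are uniform for nonperiodic rough coasts, and the last result holds in every simply connected basin.

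\bigskip
\noindent{\bf Keywords:} Quasigeostrophic model, Sverdrup balance, inertial runaway, multiple steady states, rough coasts.

\medskip
\noindent{\bf MSC:} 35Q35, 35B40, 35B25, 76U60, 86A05.
\end{abstract}

\section{Introduction}

This paper is concerned with the range of validity of the boundary layer description of wind-driven ocean gyres. In that description, the vorticity supplied by the wind is carried by a slow interior flow to a thin western current, where friction removes it. The question is whether such a circulation survives when friction becomes weak.

We work with the single-layer quasigeostrophic model with a flat bottom and a rigid lid. In a basin $\Omega\subset\mathbb R^2$, the stream function $\Psi(t,x,y)$ solves
\begin{equation}\label{QG}
\left(\partial_t+\nabla^\perp\Psi\cdot\nabla\right)(\Delta\Psi+\beta y)+r\Delta\Psi=\beta\,\mathrm{curl}\,\tau+\Rey^{-1}\Delta^2\Psi,
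\end{equation}
where
\begin{itemize}
\item $\nabla^\perp\Psi=(-\partial_y\Psi,\partial_x\Psi)$ is the velocity and $\Delta\Psi+\beta y$ is the potential vorticity;
\item $\beta$ measures the variation of the Coriolis factor with latitude;
\item $\tau$ is the wind stress;
\item $r$ is the bottom friction coefficient and $\Rey$ is the Reynolds number.
\end{itemize}
Two sets of conditions at the coast are in common use:
\begin{align}
\Psi=\Delta\Psi&=0\quad\text{on }\partial\Omega\qquad\text{(free slip)},\label{FS}\\
\Psi=\partial_n\Psi&=0\quad\text{on }\partial\Omega\qquad\text{(no slip)}.\label{NS}
\end{align}
For large $\beta$, the classical theory \cite{Munk,Ped} predicts that $\Psi$ is of order one, and that it obeys the Sverdrup relation $\partial_x\Psi=\mathrm{curl}\,\tau$ outside layers of width $(\beta\Rey)^{-1/3}$.

Desjardins and Grenier \cite{DG} justified this prediction for smooth coasts under a smallness assumption. Bresch and G\'erard-Varet \cite{BGV} allowed periodic roughness, and L\'opez Ruiz \cite{LR} allowed nonperiodic roughness. In \cite{LR} one has $r=\Rey=1$ and $\beta=\varepsilon^{-3}$, and the wind must be small. Multiplying the wind by a number $R$ in that system is equivalent, after rescaling $\Psi$ and $t$, to taking
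\begin{equation}\label{dict}
\Rey=R,\qquad r=R^{-1},\qquad \beta=R^{-1}\varepsilon^{-3}
\end{equation}
in \eqref{QG}. The smallness assumption is thus a bound on the Reynolds number. Other rigorous studies treat linear models \cite{DSR,DGe}, a nonlinear boundary layer equation on its own \cite{DP}, or existence without lateral viscosity \cite{BCT}.

At large Reynolds number, numerical evidence points in the opposite direction. Ierley and Sheremet \cite{IS} computed steady single-gyre solutions of \eqref{QG}--\eqref{FS}. They found a wedge of parameters in which three solutions coexist, one of them a strongly nonlinear gyre. As the viscosity decreases, this gyre grows far beyond the Sverdrup value. Time-dependent simulations show the same growth, although eddies could in principle carry the excess vorticity to the coast. This \emph{inertial runaway} is a well-known difficulty of circulation theory; see \cite[Chapter 2]{Ped} and \cite{FKP}. We know of no earlier proof of either the runaway or the multiplicity.

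We establish three results, for a steady wind whose curl has one sign.
\begin{enumerate}
\item With free slip and $\Rey$ above a power of $\beta$, every solution eventually has size $\beta\Rey$ throughout the interior of the basin (Theorem \ref{T1}).
\item With free slip, runaway states exist as soon as $\Rey$ exceeds a constant independent of $\beta$. For large $\beta$ there are then at least three steady states (Theorem \ref{T2}).
\item With no slip, the Sverdrup description fails for all steady solutions once $\Rey$ is large compared with $\beta$, up to a logarithm (Theorem \ref{T3}).
\end{enumerate}

The main difficulty is that no approximate solution is available. The flows may be chaotic, their boundary layers may separate, and we need lower bounds, whereas energy estimates usually give upper bounds. We use the sign of the source in the potential vorticity equation, together with test functions that cancel the transport term.

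Several ingredients have antecedents. Combining the energy and enstrophy balances goes back to Marchioro \cite{Mar}; see also \cite{TS}. Those works require a force supported on special eigenmodes. Here that requirement is replaced by positivity, and the combination is nonlinear. Our bound on the export of vorticity is related to bounds on the cooling of an internally heated fluid \cite{MDTY,Tob}. The no-slip argument rests on the balance over closed streamlines of Prandtl and Batchelor \cite{Bat}, for which \cite{FGLT,GXX} contain recent rigorous results. It uses level sets and the maximum principle in the spirit of \cite{GW,KPR}.

\section{Preliminaries and main results}\label{S2}

Throughout the paper, $\Omega$ is a simply connected open subset of $(0,1)^2$, and
\[
\beta\ge1,\qquad r=\kappa\,\Rey^{-1},\qquad 0\le\kappa\le1 .
\]
This includes Munk's model $r=0$ and the scaling \eqref{dict}. The function $f=-\mathrm{curl}\,\tau$ is independent of time. We fix $K\ge2$ and assume
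\begin{equation}\label{H0}
0\le f\le1\ \text{ in }\Omega,\qquad f\ge 1/K\ \text{ on a disc }B=B(z_0,1/K)\subset\Omega.\tag{H0}
\end{equation}
The opposite sign of $f$ reduces to this one by the symmetry $(y,\Psi)\mapsto(1-y,-\Psi)$. We write $B'$ for the disc concentric with $B$ of half the radius, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. The positive constants $c,C$ depend only on $K$.

Let $\Phi$ be a conformal map from $\Omega$ onto the unit disc with $\Phi(z_0)=0$. We use two distances to the coast,
\[
d(z)=\mathrm{dist}(z,\partial\Omega),\qquad \varrho(z)=1-|\Phi(z)|.
\]
For the free-slip results we also assume
\begin{equation}\label{H1}
|\{d<h\}|\le Kh\ \text{ for all }h>0,\qquad d^2+fd\le K\varrho\ \text{ in }\Omega.\tag{H1}
\end{equation}
Smooth basins satisfy \eqref{H1}, and even $d\le K\varrho$. So do their perturbations by an arbitrary $W^{2,\infty}$ roughness of amplitude and wavelength $\varepsilon$, with $K$ independent of $\varepsilon$. The classical test case, a square with $f=\sin\pi y$, satisfies \eqref{H1} as well. These facts are checked in Appendix \ref{A}.

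Problem \eqref{QG}--\eqref{FS} has a unique global weak solution for every initial vorticity in $L^2(\Omega)$; see Section \ref{S3}. Our first result describes all these solutions.

\begin{theorem}\label{T1}
Assume \eqref{H0} and \eqref{H1}. If $\Rey\ge C\beta^8$, then every solution of \eqref{QG}--\eqref{FS} satisfies, for all sufficiently large $t$,
\begin{equation}\label{run}
c\,\beta\Rey\,\varrho(z)-C\beta\ \le\ \Psi(t,z)\ \le\ C\beta\Rey\qquad\text{for all }z\in\Omega .
\end{equation}
If moreover $d\le K\varrho$, the condition $\Rey\ge C\beta^2$ is sufficient.
\end{theorem}

The theorem applies in particular to the ocean started from rest. The bounds are pointwise in space and time, and they match in order of magnitude away from the coast. The transport exceeds the Sverdrup value by the factor $\beta\Rey$, and neither eddies nor roughness of the above kind can prevent this.

The next result locates the onset of the phenomenon.

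\begin{theorem}\label{T2}
Assume \eqref{H0} and \eqref{H1}, and consider problem \eqref{QG}--\eqref{FS}.
\begin{enumerate}
\item If $\Rey\le c$, every steady solution satisfies $\|\Psi\|_{L^1}\le C$.
\item If $\Rey\ge C$, there is an open set of vorticities in $L^2(\Omega)$ which is invariant under the evolution, contains a steady solution, and on which \eqref{run} holds.
\item If $C\le\Rey\le c\beta^{1/11}$, there are at least three steady solutions. One satisfies \eqref{run}. Another satisfies $\|\Psi\|_{L^1}\le C$ and the approximate Sverdrup relation
\begin{equation}\label{sv}
\Big|\int_\Omega(\partial_x\Psi+f)\varphi\Big|\le C\big(\Rey^2/\beta\big)^{1/3}\|\varphi\|_{C^4},\qquad\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{enumerate}
\end{theorem}

In view of \eqref{dict}, the free-slip version of the system of \cite{LR} has steady solutions of size $\varepsilon^{-3}$ for a fixed, sufficiently strong wind. Part 3 also shows that the threshold in Theorem \ref{T1} must grow at least like a power of $\beta$.

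We turn to the no-slip condition, which is the one used in \cite{BGV,LR}. Steady solutions $\Psi\in H^2_0(\Omega)$ exist for all parameters, by the Galerkin method. To such a solution we associate
\[
N=\|\Psi\|_{L^1(\Omega)}+\|\Psi\|_{H^2(B)},\qquad a=\tfrac12\,\mathrm{osc}_{B'}\Psi,\qquad \Lambda=1+N/a .
\]
We shall see that $a>0$. The number $\Lambda$ depends on the shape of $\Psi$ and not on its amplitude.

\begin{theorem}\label{T3}
Assume only \eqref{H0}, and let $\Rey\ge2$. Every steady solution of \eqref{QG}, \eqref{NS} satisfies
\begin{equation}\label{ns1}
N\ge c\left(\frac{\Rey}{\beta\log^4\Rey}\right)^{1/63}.
\end{equation}
Moreover, if $\Rey\ge C\Lambda^{10}\beta\log^4\Rey$, then
\begin{equation}\label{ns2}
c\Lambda^{-31}\beta\Rey\le a\le C\beta\Rey .
\end{equation}
\end{theorem}

A flow made of a smooth Sverdrup interior, together with coastal layers or recirculation cells of bounded $L^1$ norm, has $N=O(1)$. By \eqref{ns1}, no steady flow of this kind exists when $\Rey\gg\beta\log^4\Rey$, whatever the coast. By \eqref{ns2}, steady flows in this regime for which $\Lambda$ stays bounded run away at the same rate as in the free-slip case.

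We do not claim that the exponents in the thresholds or in \eqref{ns1} are optimal. The evolution problem with no slip, and winds whose curl changes sign, are not covered.

\paragraph{Plan of the paper.} Section \ref{S3} contains the rescaled problem and the functional inequalities. In Section \ref{S4} we construct an invariant region of runaway states. In Section \ref{S5} we show that every solution enters it, which proves Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S6} and \ref{S7}. From now on we write $R=\Rey$ and $J(u,v)=\nabla^\perp u\cdot\nabla v$.

\section{Rescaled problem and first estimates}\label{S3}

\subsection{Functional inequalities}

For $v\in H^1_0(\Omega)$ we have the Poincar\'e and Hardy inequalities
\begin{equation}\label{hardy}
2\pi^2\|v\|^2\le\|\nabla v\|^2,\qquad \|v/d\|\le4\|\nabla v\|.
\end{equation}
The second holds in every simply connected proper subdomain of the plane \cite{Anc}. We also use repeatedly that $\int_\Omega J(u,v)=0$ for $u\in H^1_0$ and $v\in H^1$.

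Let $\cG$ be the inverse of $-\Delta$ with Dirichlet conditions. With $\xi=\Phi(z)$ and $\xi'=\Phi(z')$, its kernel is
\begin{equation}\label{green}
G(z,z')=\frac1{4\pi}\log\left(1+\frac{(1-|\xi|^2)(1-|\xi'|^2)}{|\xi-\xi'|^2}\right)\ge c\,\varrho(z)\varrho(z').
\end{equation}
By Schwarz's lemma, $\varrho\ge1/2$ on $B'$. Hence \eqref{H0} gives a constant $c_0=c_0(K)>0$ with
\begin{equation}\label{gf}
\cG f\ge c_0\varrho .
\end{equation}
Comparison with the Green function of a disc containing $\Omega$, and Sobolev's inequality, give
\begin{equation}\label{ell}
\|\cG v\|_{L^\infty}+\|\nabla\cG v\|\le C\|v\|_{L^{6/5}}\le C\|v\|.
\end{equation}

\begin{lemma}\label{interp}
Assume \eqref{H0} and \eqref{H1}. Let $0\le\theta\in L^2(\Omega)$ and $m=\int_\Omega\varrho\theta$. Then
\begin{equation}\label{i1}
\|\nabla\cG\theta\|^7\le Cm^2\|\theta\|^5 .
\end{equation}
If moreover $\theta\in H^1_0(\Omega)$, then for all $h>0$,
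\begin{equation}\label{i2}
\int_\Omega f\theta\le Kh^{-1}m+Ch^{3/2}\|\nabla\theta\|.
\end{equation}
\end{lemma}

\begin{proof}
The number $e=\|\nabla\cG\theta\|$ is the supremum of $\int\theta v$ over $v\in H^1_0$ with $\|\nabla v\|=1$. We use Hardy's inequality on $\{d<h\}$. On $\{d\ge h\}$ we use $\|v\|_{L^6}\le C$ and $\int_{\{d\ge h\}}\theta\le Km/h^2$. Interpolating $L^{6/5}$ between $L^1$ and $L^2$, we get
\[
e\le4h\|\theta\|+C(m/h^2)^{2/3}\|\theta\|^{1/3}.
\]
For $\theta\ne0$, the choice $h=e/(8\|\theta\|)$ yields \eqref{i1}.

For \eqref{i2}, note that $f\le K\varrho/h$ on $\{d\ge h\}$, while
$\int_{\{d<h\}}\theta\le h\,|\{d<h\}|^{1/2}\|\theta/d\|$.
\end{proof}

The next lemma controls the diffusive and advective fluxes through a coastal strip. Its proof is in Appendix \ref{B}.

\begin{lemma}\label{flux}
For $0<h\le1/2$, let $\chi_h=\min(1,\varrho/h)$. Then $\chi_h\in H^1_0(\Omega)$, and for all $v\in H^1\cap L^\infty$ and $\zeta\in L^2$,
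\[
\Big|\int_\Omega\nabla v\cdot\nabla\chi_h\Big|\le \frac Ch\|v\|_{L^\infty},\qquad
\int_\Omega|J(\cG\zeta,\chi_h)|\le C\int_\Omega|\zeta|\min\Big(1,\frac h\varrho\Big).
\]
\end{lemma}

\subsection{The free-slip problem in runaway variables}

Set
\[
\Psi=\beta R\,\phi,\qquad \zeta=-\Delta\phi,\qquad s=t/R,\qquad\delta=1/R,\qquad\lambda=\beta R^2 .
\]
Then \eqref{QG}--\eqref{FS} becomes
\begin{equation}\label{resc}
\partial_s\zeta+\lambda J(\phi,q)=f+\Delta q-\kappa\zeta,\qquad q=\zeta-\delta y,\qquad\phi=\cG\zeta,\qquad\zeta|_{\partial\Omega}=0 .
\end{equation}
Runaway states correspond to $\phi$ of order one.

The transport term acts on $v\in H^1_0$ by $\int\phi\,J(q,v)$. This equals $\int v\,J(\phi,q)$ when $v$ is bounded, and by \eqref{ell} it is at most $C\|\zeta\|\|\nabla q\|\|\nabla v\|$. The Galerkin method and Gr\"onwall's lemma therefore give, for each initial datum in $L^2$, a unique solution
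\[
\zeta\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1_0),\qquad\partial_s\zeta\in L^2_{\rm loc}([0,\infty);H^{-1}).
\]
No regularity of $\partial\Omega$ is needed, and the usual chain rule in time holds in this class.

Assume $\delta\le1$. We single out the parts of $q$ that lie outside the interval $[-\delta,0]$, which contains its boundary values:
\[
\theta=q_+,\qquad n=(-\delta-q)_+ .
\]
Since $0<y<1$, we have $\theta\le\zeta_+$ and $n\le\zeta_-$. Both functions thus belong to $H^1_0$ for almost every $s$. Moreover,
\begin{equation}\label{close}
|\zeta-\theta|\le\delta+n .
\end{equation}
We shall follow the quantities
\[
E=\|\nabla\phi\|^2,\qquad Z=\|\theta\|^2,\qquad D=\|\nabla\theta\|^2,\qquad m=\int_\Omega\varrho\theta .
\]
Test \eqref{resc} with $\phi$, $\theta$ and $-n$. The transport term vanishes each time, and we obtain
\begin{gather}
\tfrac12E'=\int_\Omega\zeta\,\cG f-\|\zeta\|^2-\kappa E,\label{bE}\\
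\tfrac12Z'\le\int_\Omega f\theta-D-\kappa Z,\label{bZ}\\
\tfrac12\big(\|n\|^2\big)'+\|\nabla n\|^2\le0.\label{bn}
\end{gather}
The sign of $f$ was used in \eqref{bn}. Since $Z\le\int\zeta\theta=\int\nabla\phi\cdot\nabla\theta$, we also have
\begin{equation}\label{CS}
Z^2\le ED .
\end{equation}

By \eqref{hardy}, \eqref{bZ} and \eqref{bn}, $\|n\|$ decays exponentially and $\frac12Z'\le Z^{1/2}-2\pi^2Z$. Hence the bounded open set
\[
\cB=\{\zeta\in L^2(\Omega):\ \|\theta\|<1,\ \|n\|<\delta\}
\]
is forward invariant, and every solution enters it. In particular it contains all steady solutions. On $\cB$ we have $\|\zeta-\theta\|\le2\delta$.

\section{Free-slip coasts: the runaway region}\label{S4}

In Sections \ref{S4}--\ref{S6} we assume \eqref{H0} and \eqref{H1}. The following inequality is the core of the argument. It does not involve $\lambda$.

\begin{proposition}\label{lyap}
There are constants $\alpha,\ell_0>0$, depending only on $K$, such that the functional
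\[
\cL=E-\alpha Z^{5/4}
\]
has the following properties for all $0<\delta\le1$ and $\lambda\ge0$. On $\cB$,
\begin{equation}\label{L1}
\cL_+^{3/4}\le C(m+\delta).
\end{equation}
Along any solution of \eqref{resc} in $\cB$, at almost every time when $\cL\le2\ell_0$,
\begin{equation}\label{L2}
\cL'\ge\tfrac12c_0\,m-C\delta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The derivative of $\cL$.} Let $\eta=\frac54\alpha Z^{1/4}$. On $\cB$ we have $\|\zeta\|^2\le Z+C\delta$, and $\int\zeta\,\cG f\ge c_0m-C\delta$ by \eqref{gf}. Thus \eqref{bE} and \eqref{bZ} give
\[
\tfrac12\cL'\ge c_0m-Z+\eta D-\eta\int_\Omega f\theta-\kappa(E-\eta Z)-C\delta .
\]
Here $E-\eta Z\le\cL$. If $\eta>0$, we apply \eqref{i2} with $h=2K\eta/c_0$ and then Young's inequality:
\[
\eta\int_\Omega f\theta\le\tfrac12c_0m+C\eta^{5/2}D^{1/2}\le\tfrac12c_0m+\tfrac1{25}\eta D+C\eta^4 .
\]
This bound is trivial if $\eta=0$. Its last term is $C\alpha^4Z$, and we fix $\alpha$ so that it is at most $Z/10$. Then
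\[
\tfrac12\cL'\ge\tfrac12c_0m+\Big(\tfrac{24}{25}\eta D-\tfrac{11}{10}Z\Big)-\cL_+-C\delta .
\]
We bound the bracket from below, and may assume $Z>0$. If $\alpha Z^{5/4}\ge\frac{11}{12}E$, then \eqref{CS} gives
\[
\tfrac{24}{25}\eta D\ge\tfrac65\,Z\,\frac{\alpha Z^{5/4}}E\ge\tfrac{11}{10}Z,
\]
so the bracket is nonnegative. Otherwise $\cL\ge E/12$, and $Z\le(E/\alpha)^{4/5}\le C\cL^{4/5}$. Since $\cL$ is bounded on $\cB$, we find in both cases
\begin{equation}\label{L3}
\cL'\ge c_0m-C\cL_+^{4/5}-C\delta .
\end{equation}

\emph{Step 2. Proof of \eqref{L1}.} By \eqref{ell}, $E\le2\|\nabla\cG\theta\|^2+C_1\delta^2$ on $\cB$. If $\cL\le2C_1\delta^2$, then \eqref{L1} is clear. Otherwise $E\le4\|\nabla\cG\theta\|^2$ and $\|\theta\|^5=Z^{5/2}\le(E/\alpha)^2$. Inequality \eqref{i1} then gives $E^{7/2}\le Cm^2E^2$. Hence $\cL^{3/4}\le E^{3/4}\le Cm$.

\emph{Step 3. Conclusion.} If $\cL\le2\ell_0$, then \eqref{L1} gives $\cL_+^{4/5}\le C\ell_0^{1/20}(m+\delta)$. For $\ell_0$ small, \eqref{L2} follows from \eqref{L3}.
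\end{proof}

We define the runaway region as the open set
\[
\cO=\{\zeta\in\cB:\ \cL>\ell_0\}.
\]
For a nonnegative function $F$ of time, write $\langle F\rangle=\limsup_{T\to\infty}T^{-1}\int_0^TF\,ds$.

\begin{proposition}\label{region}
There is $\delta_0=\delta_0(K)>0$ such that the following holds for $\delta\le\delta_0$ and all $\lambda\ge0$.
\begin{enumerate}
\item The set $\cO$ is forward invariant, and no steady solution lies on its boundary.
\item On $\cO$ we have $c\varrho-C\delta\le\phi\le C$, which is \eqref{run}.
\item A solution that never enters $\cO$ satisfies $\langle m\rangle\le C\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\cL\ge\ell_0$ and $\delta$ is small, then $m\ge c$ by \eqref{L1}. By \eqref{L2}, it follows that $\cL'\ge c$ whenever $\ell_0\le\cL\le2\ell_0$. Together with the properties of $\cB$, this proves the first claim.

For the second, write $\phi=\cG\theta+\cG(\zeta-\theta)$ and use \eqref{green}, \eqref{ell} and $m\ge c$. For the third, average \eqref{L2} in time, recalling that $\cL$ is bounded on $\cB$.
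\end{proof}

\section{Free-slip coasts: runaway of every solution}\label{S5}

A solution that avoids $\cO$ must export through the coast all the vorticity supplied by the wind. We show that it is too weak to do so when $R$ is large.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\delta$ be small, and consider a solution that never enters $\cO$. By Proposition \ref{region}, it suffices to prove that $R\le C\beta^8$, and that $R\le C\beta^2$ if $d\le K\varrho$. We may assume that the solution starts in $\cB$.

\emph{Step 1. Averaged bounds.} We know that $\langle m\rangle\le C\delta$. By \eqref{bZ}, $\langle D\rangle\le\langle\int f\theta\rangle<\infty$. Inequality \eqref{i2} with $h=\delta^{1/4}$ gives $\langle D\rangle\le C\delta^{3/4}+C\delta^{3/8}\langle D\rangle^{1/2}$. Using also \eqref{bn}, we obtain
\begin{equation}\label{av}
\langle m\rangle\le C\delta,\qquad\langle D\rangle\le C\delta^{3/4},\qquad\langle\|n\|\rangle=\langle\|\nabla n\|^2\rangle=0 .
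\end{equation}

\emph{Step 2. The vorticity budget.} Let $k=H\delta$ and $h=H^2\delta$, where $H\ge1$ will be chosen below and $\delta$ is so small that $h\le1/2$. Choose a smooth function $S$ such that
\[
S=0\ \text{ on }(-\infty,-2\delta],\qquad S'=1\ \text{ on }[-\delta,k],\qquad S'=0\ \text{ on }[2k,\infty),
\]
with $0\le S''\le C/\delta$ on $[-2\delta,-\delta]$ and $-C/k\le S''\le0$ on $[k,2k]$. Then $0\le S\le4k$. Testing \eqref{resc} with $S'(q)\chi_h$ gives
\begin{align*}
\int_\Omega fS'(q)\chi_h={}&\frac d{ds}\int_\Omega S(q)\chi_h+\kappa\int_\Omega\zeta S'(q)\chi_h+\int_\Omega\nabla S(q)\cdot\nabla\chi_h\\
&+\int_\Omega\chi_hS''(q)|\nabla q|^2-\lambda\int_\Omega S(q)J(\phi,\chi_h).
\end{align*}
We have $\chi_h=1$ on $B'$ and $1-S'(q)\le C\theta/k+Cn/\delta$. The left-hand side is therefore at least $c-Cm/k-C\|n\|/\delta$.

On the right, the first term is the derivative of a bounded function. The second is at most $3k$, and the fourth is at most $C\|\nabla n\|^2/\delta$. The third and fifth are estimated by Lemma \ref{flux}. Averaging in time and using \eqref{av}, we get
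\[
c\le\frac CH+3H\delta+C\lambda H\delta\Big\langle\int_\Omega|\zeta|\min\Big(1,\frac{H^2\delta}\varrho\Big)\Big\rangle .
\]
Fix $H=H(K)$ large and then take $\delta$ small. Since $\lambda\delta=\beta/\delta$, we arrive at
\begin{equation}\label{budget}
1\le C\beta\delta^{-1}\langle I\rangle,\qquad I=\int_\Omega|\zeta|\min(1,\delta/\varrho).
\end{equation}

\emph{Step 3. Estimate of $I$.} By \eqref{close}, $|\zeta|\le\theta+\delta+n$. The term $n$ does not contribute to $\langle I\rangle$. By \eqref{H1}, $\min(1,\delta/\varrho)\le K\min(1,\delta/d^2)$. Summing over dyadic values of $d$ gives
\[
\int_\Omega\min(1,\delta/d^2)\le C\delta^{1/2},\qquad\big\|d\min(1,\delta/d^2)\big\|\le C\delta^{3/4}.
\]
With Hardy's inequality and \eqref{av}, it follows that
\[
\langle I\rangle\le C\delta^{3/2}+C\delta^{3/4}\langle D\rangle^{1/2}\le C\delta^{9/8}.
\]
So \eqref{budget} gives $R\le C\beta^8$.

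Suppose now that $d\le K\varrho$. Then $1/\varrho\le C\delta^{-1/2}\varrho$ on $\{d\ge\delta^{1/4}\}$, and $1/\varrho\le K/d$ on the rest of $\Omega$, which has area at most $K\delta^{1/4}$. Hence
\[
\int_\Omega\theta/\varrho\le C\delta^{-1/2}m+C\delta^{1/8}D^{1/2}.
\]
By \eqref{av}, the time average of the right-hand side is at most $C\delta^{1/2}$. Thus $\langle I\rangle\le C\delta^{3/2}$, and \eqref{budget} gives $R\le C\beta^2$.
\end{proof}

\section{Multiple steady states}\label{S6}

We count steady states by the Leray--Schauder degree. The boundary of $\cO$ is one barrier that they cannot cross. We first construct a second barrier at the Sverdrup amplitude.

\subsection{An a priori estimate}

For $\sigma\in[0,1]$, consider
\begin{equation}\label{st}
-\Delta\omega+\kappa\omega+\sigma RJ(\Psi,\omega)=\beta R\,(f+\partial_x\Psi),\qquad\omega=-\Delta\Psi,\qquad\Psi,\omega\in H^1_0(\Omega).
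\end{equation}
For $\sigma=1$ this is the steady form of \eqref{QG}--\eqref{FS}. Let $A=\|\Psi\|_{L^1}$. Testing with $\Psi$ gives the first of the bounds
\begin{equation}\label{nash}
\|\omega\|^2\le\beta RA,\qquad\|\nabla\Psi\|\le CA^{1/3}\|\omega\|^{2/3},\qquad\|\Psi\|\le CA^{2/3}\|\omega\|^{1/3}.
\end{equation}
The other two follow from Nash's inequality $\|\Psi\|^2\le CA\|\nabla\Psi\|$ and from $\|\nabla\Psi\|^2\le\|\Psi\|\|\omega\|$.

\begin{lemma}\label{barrier}
Let $0<\ell\le1$, and let $\Psi$ solve \eqref{st}. If $\ell=1$ or $A\le\beta R\ell^6$, then
\begin{equation}\label{bar}
A\le C_2A^{1/2}+C_2\sigma R\ell^{1/2}A,
\end{equation}
where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $e=|\omega|+\ell^{-1}|\nabla\Psi|+\ell^{-2}|\Psi|$. By \eqref{nash} and Young's inequality, $\|e\|\le C\|\omega\|+C\ell^{-3}A$. If $\ell=1$, Poincar\'e's inequality gives $\|e\|\le C\|\omega\|$. Under either hypothesis, therefore,
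\begin{equation}\label{ee}
\|e\|^2\le C\beta RA .
\end{equation}

Fix $\chi\in C_c^\infty(-1,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. For integers $0\le j\le1/\ell$, define
\[
\chi_j(x)=\chi(x/\ell-j),\qquad w_j(x)=\int_{-\infty}^x\chi_j^2\in[0,3\ell],\qquad\Psi_j=\chi_j\Psi .
\]
Let $e_j$ be the $L^2$ norm of $e$ on the vertical strip that supports $\chi_j$. Then $\sum e_j^2\le C\|e\|^2$ and $\|\Delta\Psi_j\|\le Ce_j$. Testing \eqref{st} with $w_j\Psi$ gives
\begin{align*}
\int w_j\big(\omega^2+\kappa|\nabla\Psi|^2\big)+\frac{\beta R}2\|\Psi_j\|^2={}&\beta R\int fw_j\Psi-\sigma R\int\omega\Psi_j\partial_y\Psi_j\\
&+\int\omega\big(2w_j'\partial_x\Psi+w_j''\Psi\big)-\kappa\int w_j'\Psi\partial_x\Psi .
\end{align*}
The second line is at most $C\ell e_j^2$. For the cubic term we use the Gagliardo--Nirenberg inequality $\|v\|_{L^6}^3\le C\|v\|\|\nabla v\|^2$, which gives
\[
\|\Psi_j\nabla\Psi_j\|^2=-\tfrac13\int\Psi_j^3\Delta\Psi_j\le C\|\Psi_j\|\|\nabla\Psi_j\|^2\|\Delta\Psi_j\|\le C\|\Psi_j\|^2e_j^2 .
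\]
Dividing by $\beta R$ and using \eqref{ee}, we find $\|\Psi_j\|^2\le C\ell A+C\sigma\beta^{-1}e_j^2\|\Psi_j\|$. Thus
\[
\|\Psi_j\|\le C(\ell A)^{1/2}+C\sigma\beta^{-1}e_j^2 .
\]
Since $A\le\ell^{1/2}\sum_j\|\Psi_j\|$, summing over $j$ and using \eqref{ee} proves \eqref{bar}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Part 1 follows from Lemma \ref{barrier} with $\ell=\sigma=1$, provided $C_2R\le1/2$.

For $\mu,\nu\ge0$ and $\zeta\in L^2$, let $T_{\mu,\nu}\zeta$ be the solution $v\in H^1_0$ of
\[
-\Delta v+\kappa v+\mu J(\cG\zeta,v)=f+\nu\,\partial_x\cG\zeta .
\]
By \eqref{ell} and the Lax--Milgram lemma, the map $(\mu,\nu,\zeta)\mapsto T_{\mu,\nu}\zeta$ is continuous and compact with values in $L^2$. The steady solutions of \eqref{resc} are the fixed points of $T=T_{\lambda,\lambda\delta}$.

Every fixed point of $T_{\mu,\nu}$ satisfies $\|\zeta\|^2\le\int f\,\cG\zeta\le\|\zeta\|/(2\pi^2)$. It thus lies in the open unit ball $\mathcal U$ of $L^2$. The map $T_{0,0}$ is constant, equal to $\zeta_*=(\kappa-\Delta)^{-1}f$. Hence
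\begin{equation}\label{deg}
\deg(I-T_{\mu,\nu},\mathcal U,0)=1\qquad\text{for all }\mu,\nu\ge0 .
\end{equation}

\emph{The runaway solution.} Comparison with the solution of $(1-\Delta)v=1/K$ in $H^1_0(B)$ shows that $\zeta_*\ge c$ on $B'$. For small $\delta$ we therefore have $m\ge c$ at $\zeta_*$. Part 3 of Proposition \ref{region}, with $\lambda=0$, then gives $\zeta_*\in\cO$. By part 1 of that proposition, $T_{\mu,\mu\delta}$ has no fixed point on $\partial\cO$ for $0\le\mu\le\lambda$. Thus
\[
\deg(I-T,\cO\cap\mathcal U,0)=1 .
\]
Together with Proposition \ref{region}, this proves part 2.

\emph{The Sverdrup solution.} Let $A_0=5C_2^2$ and $\ell=(2C_2R)^{-2}$. If $C\le R\le c\beta^{1/11}$, then $\ell\le1$ and $A_0\le\beta R\ell^6$. Set
\[
\mathcal S=\{\zeta\in\mathcal U:\ \beta R\,\|\cG\zeta\|_{L^1}<A_0\}.
\]
The fixed points of $T_{\sigma\lambda,\lambda\delta}$ correspond to the solutions of \eqref{st}. If such a solution has $A\le A_0$, then \eqref{bar} gives $A\le4C_2^2$. So there is no fixed point on $\partial\mathcal S$ for $0\le\sigma\le1$. For $\sigma=0$, Lemma \ref{barrier} with $\ell=1$ shows that all fixed points lie in $\mathcal S$. By \eqref{deg},
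\[
\deg(I-T,\mathcal S,0)=1 .
\]
For the resulting solution, $\|\nabla\Psi\|^2\le C(\beta R)^{2/3}$ by \eqref{nash}. Now
\begin{equation}\label{cd}
J(\Psi,\Delta\Psi)=\mathrm{curl}\,\mathrm{div}\,(\nabla^\perp\Psi\otimes\nabla^\perp\Psi).
\end{equation}
Testing \eqref{st} with $\varphi/(\beta R)$ therefore gives \eqref{sv}.

\emph{The third solution.} On $\cO$ we have $\|\Psi\|_{L^1}\ge c\beta R$. So $\cO$ and $\mathcal S$ have disjoint closures when $R$ is large. By additivity, the degree of $I-T$ on $\mathcal U\setminus(\overline\cO\cup\overline{\mathcal S})$ is $1-1-1=-1$. This set contains a third steady solution. \qed

\section{No-slip coasts: the steady problem}\label{S7}

With no slip, the vorticity at the coast is unknown and the truncations of Section \ref{S3} are no longer admissible. We use closed streamlines in place of the coast. Only \eqref{H0} is assumed in this section.

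\subsection{Normalization}

Let $\Psi\in H^2_0(\Omega)$ be a steady solution, extended by zero. By interior elliptic regularity, $\Psi\in W^{4,p}_{\rm loc}(\Omega)$ for all finite $p$, so $\Psi\in C^3(\Omega)$. The energy identity gives
\begin{equation}\label{en}
\|\Delta\Psi\|^2\le\beta R\,\|\Psi\|_{L^1},\qquad\text{and hence}\qquad a\le CN\le C\beta R .
\end{equation}

Next we test the equation with a fixed nonzero function $0\le\varphi\in C_c^\infty(B')$. On $B'$, $\Psi$ differs from a constant by at most $a$. Integration by parts with a cut-off then shows that $\int_{\mathrm{supp}\,\varphi}|\nabla\Psi|^2\le CaN$. Using \eqref{cd} and $\beta,R\ge1$, we obtain $c\le\int f\varphi\le Ca(1+N)$. Since $a\le CN$, this implies
\begin{equation}\label{low}
N\ge c,\qquad a\ge c/N,\qquad\Lambda\le CN^2,\qquad a\ge N/\Lambda\ge c/\Lambda .
\end{equation}

For the rest of the section we set
\[
\psi=\Psi/a,\qquad P=aR,\qquad M=\beta R/a,\qquad b=\beta/a,\qquad\omega=-\Delta\psi,\qquad q=\omega-by .
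\]
The equation becomes
\begin{equation}\label{q}
-\Delta q+PJ(\psi,q)=Mf-\kappa\omega .
\end{equation}
Let $\Gamma=\|\omega\|$. Since $\mathrm{osc}_{B'}\psi=2$, Sobolev's inequality and \eqref{en} give
\begin{equation}\label{Gam}
c\le\Gamma\le(\Lambda M)^{1/2},\qquad\|\omega\|_{L^2(B)}\le C\Lambda .
\end{equation}
The $C^{1/2}$ norm of $\psi$ is at most $C\Gamma$ on $\mathbb R^2$ and at most $C\Lambda$ on $B$. There are thus two discs $B_\pm\subset B$ of radius $h=c\Lambda^{-2}$ such that
\[
\inf_{B_+}\psi\ge\sup_{B_-}\psi+1 .
\]

Finally, let $w=(-b-q)_+$, so that $0\le w\le|\omega|$. Where $q\le-b$ we have $\omega\le0$, and the right-hand side of \eqref{q} is nonnegative. Hence the locally Lipschitz function $w$ satisfies
\begin{equation}\label{sub}
-\Delta w+PJ(\psi,w)\le0\quad\text{weakly in }\Omega .
\end{equation}
In particular it obeys the maximum principle on open sets compactly contained in $\Omega$.

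\subsection{Closed streamlines}

By Sard's theorem, $\psi|_\Omega$ has a regular value $s_*$ with
\[
\tfrac14<s_*-\sup_{B_-}\psi<\tfrac34,\qquad|s_*|\ge\tfrac18 .
\]
The set $\{\psi=s_*\}$ is a finite union of disjoint Jordan curves in $\Omega$. A transverse path from $B_-$ to $B_+$ crosses this set an odd number of times. So one of the curves encloses exactly one of the two discs. Its interior lies in $\Omega$, because $\Omega$ is simply connected.

We may assume that the enclosed disc is $B_+$. Otherwise we apply what follows to the level sets of $-\psi$, keeping $q$, $\omega$ and $w$ unchanged. This only reverses the sign in front of the transport term, which plays no role below.

For a regular value $s\in[s_*,s_*+\frac14)$, let $U_s$ be the component of $\{\psi>s\}$ containing $B_+$, with its holes filled. It is a Jordan domain with $C^2$ boundary, on which $\psi=s$. Its closure lies in $\Omega\setminus B_-$, and $\overline{U_{s'}}\subset U_s$ for $s<s'$. All levels below are regular values in this interval. Define
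\[
L(s)=\max_{\overline{U_s}}w .
\]

For $s<s'$, let $F$ be the continuous function equal to $0$ below $s$, equal to $1$ above $s'$, and affine in between. Multiplying $-\Delta\psi$ by $F(\psi)-F(0)$ and integrating gives
\begin{equation}\label{band}
\int_{\{s<\psi<s'\}}|\nabla\psi|^2\le(s'-s)\Gamma .
\end{equation}
Let $\chi=\chi_{s,s'}$ be equal to $0$ outside $U_s$, to $1$ in $U_{s'}$, and to $F(\psi)$ in between. This function is Lipschitz, and
\begin{equation}\label{cut}
J(\psi,\chi)=0,\qquad\|\nabla\chi\|^2\le\frac\Gamma{s'-s},\qquad\|\nabla(\chi w)\|^2\le\frac{\Gamma L(s)^2}{s'-s}.
\end{equation}
For the last bound, test \eqref{sub} with $\chi^2w$. The transport term vanishes, and what remains is $\|\nabla(\chi w)\|\le\|w\nabla\chi\|$.

The next lemma shows that large values of $w$ decrease quickly from one streamline to the next.

\begin{lemma}\label{step}
Let $s<s'<s''$ be levels with $s'-s\ge\eta$ and $s''-s'\ge\eta$, where $\eta>0$. If $P\eta^2\ge C\Gamma$, then
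\[
L(s'')\le\tfrac14L(s)+C\Lambda^3(\Gamma/\eta)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $L=L(s)$ and $l=L(s'')\le L$, and assume $l>0$. By Young's inequality, it suffices to prove that
\begin{equation}\label{alt}
l^2\le C\Lambda^3(\Gamma/\eta)^{1/2}L\qquad\text{or}\qquad l^2\le\frac{C\Gamma}{P\eta^2}L^2 .
\end{equation}
Let $\chi=\chi_{s,s'}$, and let $\mathcal A=U_{s'}\setminus\overline{U_{s''}}$, which is an annulus.

\emph{Step 1. An arc on which $w$ is small.} Translate the segment joining the centers of $B_-$ and $B_+$ in the normal direction, by distances less than $h$. Each resulting segment $\Sigma$ lies in $B$ and starts at a point where $\chi w=0$. Hence $\max_\Sigma(\chi w)^2\le2\int_\Sigma w|\nabla(\chi w)|$. Averaging over the translations, we find a segment with
\[
\max_\Sigma(\chi w)^2\le h^{-1}\|w\|_{L^2(B)}\|\nabla(\chi w)\|\le C\Lambda^3(\Gamma/\eta)^{1/2}L .
\]
If $\max_\Sigma\chi w\ge l/4$, the first alternative in \eqref{alt} holds. Otherwise $\Sigma$ contains a segment $\Sigma_0$ which crosses $\mathcal A$ from one boundary curve to the other, and on which $w<l/4$.

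\emph{Step 2. An arc on which $w$ is large.} Take a point of $\overline{U_{s''}}$ where $w=l$. By the maximum principle, its component in the open set $\{w>l/2\}$ is not contained in $\overline{U_{s'}}$. So there is a simple polygonal arc $\Sigma_1$ crossing $\mathcal A$ on which $w>l/2$.

\emph{Step 3. The flux between the arcs.} The disjoint arcs $\Sigma_0$ and $\Sigma_1$ divide $\mathcal A$ into two Jordan domains with piecewise $C^1$ boundaries. Choose a smooth nondecreasing function $F_1$ with $F_1=0$ below $l/4$, $F_1=1$ above $l/2$, and $lF_1'+l^2|F_1''|\le C$. Choose also $0\le F_2\in C_c^\infty(s',s'+\eta)$ with $\int F_2=\eta$ and $F_2+\eta|F_2'|\le C$.

If $Q$ is one of the two domains, Green's formula gives
\[
\int_QF_2(\psi)F_1'(w)J(\psi,w)=-\oint_{\partial Q}F_1(w)F_2(\psi)\,d\psi=\pm\eta ,
\]
because only $\Sigma_1$ contributes to the boundary integral. The two domains induce opposite orientations on $\Sigma_1$, so both signs occur.

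The function $\varphi=\mathbf 1_QF_2(\psi)F_1'(w)$ is nonnegative and Lipschitz, and it vanishes near $\partial Q$. We use it as a test function in \eqref{sub}, choosing $Q$ so that the transport term equals $+P\eta$. With \eqref{band}, this gives
\[
P\eta\le-\int\nabla w\cdot\nabla\varphi\le\frac C{l^2}\|\nabla w\|^2_{L^2(\mathcal A)}+\frac Cl\|\nabla w\|_{L^2(\mathcal A)}\Big(\frac\Gamma\eta\Big)^{1/2}.
\]
Since $\chi=1$ on $\mathcal A$, \eqref{cut} bounds the right-hand side by $C(L/l)^2\Gamma/\eta$. This is the second alternative in \eqref{alt}.
\end{proof}

\begin{proposition}\label{key}
If $P\ge C\Gamma\log^2(2+P)$, then
\begin{equation}\label{M}
M\le C\Lambda^4\Gamma b+C\Lambda^7\Gamma^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. A crude bound.} The value $L(s_*)$ is attained at a point $z\in\partial U_{s_*}$. On the disc of center $z$ and radius $\rho=c\,((1+P)\Gamma)^{-2}$, H\"older continuity gives $|\psi-s_*|\le1/(16(1+P))$. Since $|s_*|\ge1/8$, the closed disc lies in $\Omega$. In it, \eqref{sub} reads
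\[
-\mathrm{div}\big(\nabla w+P(\psi-s_*)\nabla^\perp w\big)\le0 .
\]
The coefficient matrix is the identity plus an antisymmetric matrix of norm at most $1$. The local maximum principle for nonnegative subsolutions \cite[Theorem 8.17]{GT} therefore gives $w(z)\le C\rho^{-1}\|w\|$. As $\|w\|\le\Gamma\le P$, we obtain
\[
L(s_*)\le C(1+P)^5 .
\]

\emph{Step 2. Iteration.} Choose an integer $1\le k\le C\log(2+P)$ with $4^{-k}L(s_*)\le1$. For $0\le j<k$, let $\eta_j=(2^{-j}+1/k)/100$. Choose levels $s_*=s_k<s_{k-1}<\dots<s_0$ such that each interval $(s_{j+1},s_j)$ is divided by a further level into two parts with lengths in $[\eta_j,2\eta_j]$. Then $s_0<s_*+1/8$.

Our hypothesis ensures that $P\eta_j^2\ge C\Gamma$ for all $j$. Lemma \ref{step} gives $L(s_j)\le\frac14L(s_{j+1})+C2^{j/2}\Lambda^3\Gamma^{1/2}$. Consequently,
\[
L(s_0)\le1+C\Lambda^3\Gamma^{1/2}\le C\Lambda^3\Gamma^{1/2}.
\]

\emph{Step 3. The vorticity budget.} Let $v=q+b+L(s_0)+1$. On $U_{s_0}$ we have $v\ge1$ and $v\ge\omega$. Take a level $s'>s_0+1/16$, put $\chi=\chi_{s_0,s'}$, and test \eqref{q} with $\chi^2/v$.

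The transport term is $P\int\chi^2J(\psi,\log v)=0$. Moreover, $\nabla v\cdot\nabla(\chi^2/v)\le|\nabla\chi|^2$ pointwise. Therefore
\[
\frac MK\int_{B_+}\frac1v\le M\int\frac{f\chi^2}v\le\|\nabla\chi\|^2+\kappa\int\frac{\chi^2\omega}v\le16\Gamma+1\le C\Gamma .
\]
Since $q\le\omega$, the mean of $v$ on $B_+$ is at most
\[
C\Lambda/h+b+L(s_0)+1\le b+C\Lambda^3\Gamma^{1/2}.
\]
Jensen's inequality now gives $Mh^2\le C\Gamma(b+\Lambda^3\Gamma^{1/2})$, which is \eqref{M}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Suppose that $R\ge C_3\Lambda^{10}\beta\log^4R$, with $C_3=C_3(K)$ large. By \eqref{en}, $P\le C\beta R^2\le CR^3$. By \eqref{low} and \eqref{Gam},
\[
\frac P\Gamma\ge a^{3/2}\Big(\frac R{\Lambda\beta}\Big)^{1/2}\ge c\Lambda^{-2}\Big(\frac R\beta\Big)^{1/2}\ge c\,C_3^{1/2}\log^2R .
\]
So Proposition \ref{key} applies. The first term on the right of \eqref{M} satisfies
\[
C\Lambda^4\Gamma b\le C\Lambda^{9/2}M\Big(\frac\beta{aR}\Big)^{1/2}\le C\Lambda^5M\Big(\frac\beta R\Big)^{1/2}\le\frac M2 .
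\]
Hence $M\le C\Lambda^7(\Lambda M)^{3/4}$, that is, $M\le C\Lambda^{31}$. Since $M=\beta R/a$, this and \eqref{en} prove \eqref{ns2}.

For \eqref{ns1}, recall from \eqref{low} that $N\ge c$ and $\Lambda\le CN^2$. If the above condition on $R$ fails, then $N^{20}\ge cR/(\beta\log^4R)$. If it holds, then \eqref{ns2} and $a\le CN$ give $N^{63}\ge c\beta R$. In both cases \eqref{ns1} follows. \qed

\appendix

\section{Basins satisfying \eqref{H1}}\label{A}

The area bound in \eqref{H1} is clear in each example below. For the second condition we use $\varrho=1-e^{-2\pi G(\cdot,z_0)}$. This formula shows that $\varrho$ is comparable to $\min(1,G(\cdot,z_0))$ and increases with the domain. Constants in this appendix may depend on the example.

\paragraph{Smooth basins.} If $\partial\Omega$ is of class $C^2$, Hopf's lemma gives $\varrho\ge cd$. Since $d\le1$ and $f\le1$, \eqref{H1} follows.

\paragraph{Rough basins.} Let $\Omega_0$ be smooth and simply connected, with closure in $(0,1)^2$, and let $z_0\in\Omega_0$. For small $\varepsilon$, let $\Omega^\varepsilon$ be obtained by moving $\partial\Omega_0$ along the outer normal by a function $\gamma_\varepsilon$ of the arclength, where
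\[
0\le\gamma_\varepsilon\le C\varepsilon,\qquad|\gamma_\varepsilon'|\le C,\qquad|\gamma_\varepsilon''|\le C/\varepsilon .
\]
No periodicity or ergodicity is assumed. By monotonicity, $\varrho\ge c\,\mathrm{dist}(\cdot,\partial\Omega_0)$ in $\Omega_0$. This gives $\varrho\ge cd$ at the points of $\Omega_0$ that are at distance at least $\varepsilon$ from $\partial\Omega_0$.

Near any other point, after dilation by $1/\varepsilon$, the coast is a graph with bounded $W^{2,\infty}$ norm. Harnack's inequality along a chain of a bounded number of discs, followed by Hopf's barrier in an interior tangent disc of radius $c\varepsilon$, gives $\varrho\ge cd$ there too. The constant is independent of $\varepsilon$.

\paragraph{The square.} Let $\Omega=(0,1)^2$ and $f=\sin\pi y$. By odd reflection, $G(\cdot,z_0)$ extends harmonically near the origin as a function odd in both variables. It is positive in the first quadrant, so its leading term is a positive multiple of $xy$. The other corners are alike. With Hopf's lemma on the sides, we get $\varrho\ge c\sin\pi x\,\sin\pi y$. Since $d\le\min(\sin\pi x,\sin\pi y)$, it follows that $d^2+fd\le C\varrho$.

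\section{Proof of Lemma \ref{flux}}\label{B}

The function $\chi_h$ is bounded, has a finite Dirichlet integral, and tends to zero at $\partial\Omega$. It therefore belongs to $H^1_0(\Omega)$. The left-hand sides of both inequalities are conformally invariant. We compute them in the polar coordinates $\Phi(z)=\rho e^{i\vartheta}$. First,
\[
\int_\Omega\nabla v\cdot\nabla\chi_h=-\frac1h\int_0^{2\pi}\!\!\int_{1-h}^1\rho\,\partial_\rho v\,d\rho\,d\vartheta .
\]
After an integration by parts, the inner integral is bounded by $3\|v\|_{L^\infty}$. This proves the first inequality.

Next, with $\phi=\cG\zeta$,
\[
\int_\Omega|J(\phi,\chi_h)|=\frac1h\int_{1-h}^1\int_0^{2\pi}|\partial_\vartheta\phi|\,d\vartheta\,d\rho .
\]
Fix $z'\in\Omega$ and put $\rho'=|\Phi(z')|=1-\varrho(z')$. By \eqref{green}, on the circle of radius $\rho=1-u\ne\rho'$, the function $G(\cdot,z')$ is positive and is monotone in the angular distance to $\Phi(z')$. Its total variation on the circle is thus at most twice its maximum, namely
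\[
\frac1\pi\log\frac{1-\rho\rho'}{|\rho-\rho'|}\le\frac1\pi\log\frac{u+\varrho(z')}{|u-\varrho(z')|}.
\]
The function $p\mapsto\log\frac{1+p}{|1-p|}$ is locally integrable on $[0,\infty)$, is $O(p)$ at zero, and is bounded at infinity. Its mean over $(0,T)$ is therefore at most $C\min(1,T)$. Taking $T=h/\varrho(z')$, we obtain
\[
\frac1h\int_{1-h}^1\int_0^{2\pi}|\partial_\vartheta G(\cdot,z')|\,d\vartheta\,d\rho\le C\min\Big(1,\frac h{\varrho(z')}\Big).
\]
Integrating against $|\zeta(z')|\,dz'$ gives the second inequality. \qed

\end{document}
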